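# A/B Testing of Arbitrary Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

In an A/B test of auctions, bidders respond to the mixture of the two mechanisms, so the revenue of each must be inferred. Chawla, Hartline, and Nekipelov (2016) did this for first-price and all-pay position auctions with identically distributed bidders, and left the generalized second price auction (GSP) open. We give a test that works for every auction whose allocation and payment are monotone in a bidder's own bid, including GSP with quality scores and reserve prices. Values are bounded and independent, but otherwise arbitrary, and bids may come from any approximate equilibrium. From $N$ auctions, an $\epsilon$ fraction of them treated, we estimate the revenues of all truthful position auctions at the rate $1/\sqrt{\epsilon N}$ of an ideal A/B test. At the same rate we recover the approximate equilibria of all monotone auctions. We also learn a revenue-optimal auction at rate $(\epsilon N)^{-1/3}$. Both revenue rates are tight for our test, the second up to a logarithm. For GSP with $n$ symmetric bidders no experiment is needed: $N$ bids determine the whole value distribution with minimax Wasserstein error $\Theta(\min\{1,n/\sqrt N\})$, in the worst case over position weights.

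## 1. Introduction

A search engine that wants to evaluate a change to its ad auction typically diverts a small share $\epsilon$ of its queries from the incumbent mechanism A to a treatment B. Advertisers bid before the queries are divided. The logs therefore record behavior in the mixture $C=(1-\epsilon)A+\epsilon B$, and averaging the payments in each group does not predict what either mechanism would earn alone.

Chawla, Hartline, and Nekipelov (2014, 2016) showed that equilibrium theory can correct for this interference. Their accuracy is comparable to that of an *ideal* A/B test, in which each group bids for its own mechanism. Their method has two requirements. Bidders must be symmetric, so that allocation is a known function of quantile, and payments must be first-price or all-pay. The sponsored search auctions that motivate the work meet neither requirement.

They single out GSP as an important open problem and name three obstacles: an efficient equilibrium may not exist, equilibria may not be unique, and the map from bids to values is non-local and may be unstable. The later version of their work (Chawla et al. 2017) also excludes GSP and reserve prices.

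We show that the accuracy of the ideal test, as a function of $\epsilon$ and $N$, needs neither requirement. The argument starts from revealed preference. Between two bids that an agent actually places, the incremental cost per click lies between the two values behind those bids. We cut an agent's bids into about $\sqrt N$ blocks and estimate this cost across each block by replaying logged auctions. Each estimate has error about $N^{-1/4}$, but the errors cancel in partial sums. These partial sums control welfare, VCG revenue, and equilibrium regret.

The agent's allocation must increase across each block for this to work. We guarantee it with a treatment that offers a random agent a price drawn from her own bid distribution.

**Summary of Results.** Let $\delta$ bound the agents' regret, with $\delta=0$ in exact equilibrium.

1. For every monotone mechanism, we estimate an agent's integrated value function with uniform error $O(\sqrt{(\delta+1/N)/\gamma})$. Here $\gamma$ is a lower bound on the slope of her allocation in her own quantile. No density, smoothness, or symmetry is assumed. (Section 3.)

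2. For GSP in the symmetric model, we estimate the value distribution with Wasserstein error $O(n/\sqrt N)$. The bound holds for all non-constant position weights, needs no experiment, and is tight in $n$ and $N$. (Sections 4 and 6.)

3. One universal treatment gives $\gamma=\epsilon/(2n)$ for every monotone incumbent, once ties are broken by arbitrarily small noise. The tested mechanism has $\delta$-equilibria for all $\delta>0$. (Section 5.1.)

4. This single test estimates optimal welfare and VCG revenue in every single-parameter environment. It also estimates the approximate equilibria of every monotone mechanism, truthful or not. (Section 5.2.)

5. From exact equilibrium bids, we learn Myerson's optimal auction at rate $\tilde O((\epsilon N)^{-1/3})$. For symmetric GSP with fewer slots than bidders, the rate is $\tilde O(N^{-1/2})$. (Section 5.3.)

6. The rates $(\epsilon N)^{-1/2}$ and $(\epsilon N)^{-1/3}$ are tight for our test, already for GSP with three bidders. No treatment improves the term $\sqrt{\delta/\epsilon}$. (Section 6.)

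**Comparison to Ideal A/B Tests.** An ideal test evaluates one mechanism, while ours evaluates all of them at once. We pay a polynomial factor in $n$, which we do not claim is optimal for asymmetric bidders.

With symmetric bidders, the VCG revenue of a position auction is the quantity estimated by Chawla et al. (2016). With asymmetric bidders, a non-truthful auction may have several equilibria with different revenues. For such an auction our guarantee concerns its set of approximate equilibria, and we do not claim that their revenues are close to one another.

**Related Work.** Recovering values from marginal costs goes back to Guerre et al. (2000), and for GSP to Varian (2007) and Athey and Nekipelov (2011). Larsen and Zhang (2018) develop it for general trading games, and Nekipelov et al. (2015) replace equilibrium by low regret.

Closest to Section 3 are Luo and Wan (2018), who convexify an estimate of the integrated value function, and Pinkse and Schurter (2019), who convexify the payment curve and allow asymmetric bidders. The latter prove root-$N$ asymptotics for functionals such as the mean value, in first-price auctions with continuous positive densities. Cherapanamjeri et al. (2022) give finite-sample bounds for first- and second-price auctions when only the winner and price are observed. We know of no earlier root-$N$ bound that is uniform over mechanisms, value distributions, and equilibria.

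Comparing a bid with run-time samples from its own distribution is an idea of Hartline and Taggart (2019). They handle asymmetric agents by replacing the entire mechanism with one that reduces to symmetric position auctions. We keep the incumbent and use one sample as a price, in the style of Dhangwatnotai et al. (2010). Fu and Lin (2020) learn approximate equilibria from samples of values, where we have only bids.

For symmetric GSP, Gomes and Sweeney (2009) characterize the equilibrium and Mohri and Muñoz Medina (2015) invert it. Kim and Pal (2023) and Shakhgildyan (2025) give identification results and nonparametric estimators. Enache and Florens (2019) find a parametric rate in the related third-price auction. We claim no novelty for the inversion formula of Section 4.1 or for plugging empirical bids into it. The new results there are its stability for all weights and the sharp finite-sample rate.

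## 2. Preliminaries

There are $n\ge2$ agents with independent values in $[0,1]$, drawn from arbitrary and possibly different distributions. Bids lie in $[0,1]$, and strategies may be mixed. All constants in $O(\cdot)$ and $\Omega(\cdot)$ in formal statements are absolute.

**Monotone mechanisms.** A mechanism gives agent $i$ an allocation $X_i(\mathbf b,\omega)\in[0,1]$ and charges $P_i(\mathbf b,\omega)\in[0,1]$. The variable $\omega$ holds all other inputs, such as quality scores and coin flips, and is independent of the values and bids. The mechanism is *monotone* if $X_i$ and $P_i$ are nondecreasing in $b_i$.

The data are independent records $(\mathbf b,\omega)$. The analyst can replay a record with one bid changed.

**Position environments.** Positions have weights $1\ge w_1\ge\dots\ge w_n\ge0$. Put $w_{n+1}=0$, $w_k'=w_k-w_{k+1}$, and $W=\sum_k w_k=\sum_k kw'_k$. In GSP the $k$th highest bidder receives $w_k$ and pays $w_k$ times the next bid, or zero if there is none. GSP, first-price, and all-pay position auctions are monotone, with or without scores and reserves.

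**Approximate equilibrium.** Fix an agent and drop her index. Let $x(z)$ and $p(z)$ be her expected allocation and payment when she bids $z$, and define
$$u(v,z)=v\,x(z)-p(z),\qquad U(v)=\sup_z u(v,z).$$
The function $U$ is convex, nondecreasing, and 1-Lipschitz. Her *regret* is $\mathbf E[U(v)-u(v,b)]$. In a *$\delta$-equilibrium* every agent has regret at most $\delta$.

Let $v(q)$ and $b(q)$ be the right-continuous quantile functions of her value and her bid. We call $v(\cdot)$ her *value function*.

**Lemma 2.1.** *In a monotone mechanism, let $\rho(q)=U(v(q))-u(v(q),b(q))\ge0$. Then $\int_0^1\rho$ is at most the agent's regret.*

*Proof.* The integral is the regret when value and bid are coupled through a common quantile. The only term of the regret that depends on the coupling is $-\mathbf E[v\,x(b)]$. Since $x$ is nondecreasing, the common quantile minimizes this term, by the rearrangement inequality. ∎

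**Distance between value functions.** We use the Wasserstein distance $\|v-\hat v\|_1$ and the weaker norm
$$\|f\|_*=\sup_q\Big|\int_q^1f\Big|\le\|f\|_1 .$$

**Lemma 2.2.** *Let $v,\hat v$ be value functions with $\|v-\hat v\|_*=d$.*

*(a) If $\varphi$ is convex, nondecreasing, and 1-Lipschitz, then $|\int\varphi(v)-\int\varphi(\hat v)|\le d$.*

*(b) If $y:[0,1]\to[0,1]$ is nondecreasing, then $|\int(v-\hat v)\,y|\le d$.*

*Proof.* Since $\int(v-z)_+=\max_q\int_q^1(v-z)$, part (a) holds for $\varphi=(\cdot-z)_+$. Up to a constant, a general $\varphi$ is a mixture of these functions with total weight at most one. Likewise, $y$ is almost everywhere a mixture of indicators of intervals $[q,1]$, with total weight at most one. ∎

**Statistical methods.** We use the inequalities of Doob, Bernstein, and Dvoretzky–Kiefer–Wolfowitz (DKW). The empirical distribution of $N$ draws from $[0,1]$ has expected Wasserstein error at most $1/(2\sqrt N)$, because this bounds the standard deviation of the empirical distribution function at every point. We also need a standard maximal inequality.

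**Lemma 2.3.** *Let $Y=(Y_1,\dots,Y_J)$ be a nonnegative random vector with sum $S$, and let $\bar Y$ be the average of $N$ independent copies. Then*
$$\mathbf E\max_\ell\Big|\sum_{j\ge\ell}(\bar Y_j-\mathbf EY_j)\Big|\le4\sqrt{\mathbf E[S^2]/N}.$$

*Proof.* For copy $t$, draw an index $j_t$ with probabilities proportional to the entries of that copy. By Jensen's inequality, replacing its tail sums by $S_t\mathbf 1\{j_t\ge\ell\}$ can only increase the left side. Symmetrization with random signs costs a factor of two. Once the copies are sorted by $j_t$, the signed tail sums are partial sums of a martingale. Doob's inequality bounds their expected maximum by $2(\sum_tS_t^2)^{1/2}$. Divide by $N$ and take expectations. ∎

## 3. Inference methodology and error bounds for monotone mechanisms

This section concerns one agent. The other agents need not be best responding.

### 3.1 Coverage and the estimator

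Bids reveal little where they have no effect on the outcome. The next definition excludes this.

**Definition 3.1.** An agent is *$\gamma$-covered*, for $\gamma\in(0,1]$, if
$$x(z')-x(z)\ge\gamma\Pr[z\le b\le z']\quad\text{for all }z<z',\tag{C1}$$
$$U(v)-u(v,z)\ge\gamma\Pr[b=z]\,|v-z|\quad\text{for all }v,z\in[0,1].\tag{C2}$$

Condition (C2) is vacuous when the bid distribution has no atoms. Section 5.1 shows how the auctioneer can enforce both conditions.

**Definition 3.2.** The estimator takes two batches of $N$ records and an integer $J\le N$. Let $m=\lfloor N/J\rfloor$.

1. Sort the agent's bids from the first $Jm$ records of the first batch. Draw $o$ uniformly from $\{1,\dots,m\}$. For $j=1,\dots,J$, let $z_j$ be the $(o+(j-1)m)$th smallest bid.

2. For $j<J$, replay each record of the second batch with the bids $z_j$ and $z_{j+1}$. Let $\Delta X_j$ and $\Delta P_j$ be the resulting increases in allocation and payment, and let $\Delta\hat x_j$ and $\Delta\hat p_j$ be their averages.

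3. If $z_j=z_{j+1}$, set $\hat r_j=z_j$. Otherwise set $\hat r_j=\min\{3,\Delta\hat p_j/\Delta\hat x_j\}$, read as $3$ if $\Delta\hat x_j=0$. Set $\hat r_J=1$.

4. Let $\hat r$ be the step function equal to $\hat r_j$ on the cell $[\frac{j-1}J,\frac jJ)$. Output $\hat v$, the isotonic regression of $\hat r$ truncated at $1$.

### 3.2 Error bound for the value function

**Theorem 3.3.** *Consider a monotone mechanism and a $\gamma$-covered agent with regret at most $\delta$. Let $\tau=\sqrt{(\delta+1/N)/\gamma}$ and $J=\lceil1/\tau\rceil$. Then*
$$\mathbf E\|\hat v-v\|_*=O(\tau).$$

*Proof.* We may assume $\tau\le1$. Write the first-batch bids as $b(Q_1),\dots,b(Q_{Jm})$ with independent uniform $Q_t$. Then $z_j=b(q_j)$, where $q_j$ is the corresponding order statistic of the $Q_t$. For $j<J$ define
$$e_j=\frac{2J}\gamma\big(\rho(q_j)+\rho(q_{j+1})\big).$$
Call $j$ *good* if $j<J$, $q_{j+1}-q_j\ge1/(2J)$, and $e_j\le1$. Call it *bad* otherwise.

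*Step 1: few indices are bad.* The random offset selects each $Q_t$ with probability $1/m$. By Lemma 2.1, $\mathbf E\sum_j\rho(q_j)\le J\delta$, so
$$\mathbf E\Big[\frac1J\sum_je_j\Big]\le\frac{4J\delta}\gamma.\tag{1}$$
The spacing $q_{j+1}-q_j$ is distributed as the $m$th smallest of $Jm$ uniform variables. It is below $1/(2J)$ with probability $\Pr[\mathrm{Bin}(Jm,\frac1{2J})\ge m]\le2/m$, by Chebyshev's inequality. Since $m\ge N/(2J)$, the expected fraction of bad indices is at most
$$\frac1J+\frac{4J}N+\frac{4J\delta}\gamma.\tag{2}$$

*Step 2: revealed preference.* Let $j$ be good. Then $\Pr[z_j\le b\le z_{j+1}]\ge q_{j+1}-q_j\ge1/(2J)$.

Suppose $z_j<z_{j+1}$. Let $\Delta x_j$ and $\Delta p_j$ be the increments of $x$ and $p$ between these bids, and put $r_j=\Delta p_j/\Delta x_j$. By (C1),
$$\Delta x_j\ge\gamma/(2J).\tag{3}$$
An agent with value $v(q_j)$ gains at most $\rho(q_j)$ by moving from $z_j$ to $z_{j+1}$. An agent with value $v(q_{j+1})$ gains at most $\rho(q_{j+1})$ by the reverse move. Dividing both inequalities by $\Delta x_j$ gives
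$$v(q_j)-e_j\le r_j\le v(q_{j+1})+e_j.\tag{4}$$
If instead $z_j=z_{j+1}$, put $r_j=z_j$, and (4) follows from (C2). In both cases $0\le r_j\le2$.

*Step 3: linearization.* Condition on the $Q_t$ and on $o$. For good $j$ with $z_j<z_{j+1}$, define
$$L_j=\frac{\Delta\hat p_j-r_j\Delta\hat x_j}{\Delta x_j},\qquad H_j=\frac{\Delta\hat x_j}{\Delta x_j}-1.$$
Set $L_j=H_j=0$ for all other $j$. We claim that, for every good $j$,
$$|\hat r_j-r_j-L_j|\le14(L_j^2+H_j^2).\tag{5}$$
Both sides vanish if $z_j=z_{j+1}$. Otherwise there are two cases.

- If $|L_j|,|H_j|\le\frac12$, the empirical ratio is $r_j+L_j/(1+H_j)\le3$. The left side of (5) is then at most $2|L_jH_j|\le L_j^2+H_j^2$.
- If not, then $L_j^2+H_j^2>\frac14$. The left side is at most $3+|L_j|\le14(L_j^2+H_j^2)$.

The variables $L_j$ and $H_j$ are averages of $N$ independent centered terms. Since $\Delta X_j,\Delta P_j\in[0,1]$, we have $\mathbf E(\Delta X_j)^2\le\Delta x_j$ and
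$$\mathbf E(\Delta P_j-r_j\Delta X_j)^2\le\Delta p_j+r_j^2\Delta x_j\le6\Delta x_j .$$
Together with (3), these give
$$\mathbf E[L_j^2+H_j^2]\le\frac{14J}{\gamma N}.\tag{6}$$

*Step 4: the linear terms cancel.* For good $j$ with $z_j<z_{j+1}$, put
$$Y_j=\frac{\Delta P_j}{J\Delta x_j},\qquad Y_j'=\frac{r_j\Delta X_j}{J\Delta x_j}.$$
Both have mean $r_j/J$. Set both to zero for all other $j$. Then $L_j/J=\bar Y_j-\bar Y_j'$.

By monotonicity, the increments in any one record are nonnegative and satisfy $\sum_j\Delta X_j\le1$ and $\sum_j\Delta P_j\le1$. By (3), each of $\sum_jY_j$ and $\sum_jY'_j$ is therefore at most $4/\gamma$. Each has mean at most $2$, and so second moment at most $8/\gamma$. Applying Lemma 2.3 to $Y$ and to $Y'$ yields
$$\mathbf E\max_\ell\Big|\frac1J\sum_{j\ge\ell}L_j\Big|=O\Big(\frac1{\sqrt{\gamma N}}\Big).\tag{7}$$

*Step 5: summing the errors.* Let $\bar v$ equal $v(q_j)$ on cell $j$, and let $\tilde v$ be the empirical quantile function of the $v(Q_t)$. On each cell, $\bar v$ equals one of the values that $\tilde v$ takes there. Since $\tilde v$ is monotone, $\|\bar v-\tilde v\|_1\le1/J$. Hence $\mathbf E\|\bar v-v\|_1\le1/J+1/\sqrt N$.

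Write $\hat r_j-v(q_j)=L_j+R_j$. For bad $j$ we have $|R_j|\le3$. For good $j$, (4) and (5) give
$$|R_j|\le v(q_{j+1})-v(q_j)+e_j+14(L_j^2+H_j^2).$$
The differences $v(q_{j+1})-v(q_j)$ sum to at most one. Using (1), (2), (6), and (7),
$$\mathbf E\|\hat r-v\|_*=O\Big(\frac1J+\frac{J(\delta+1/N)}\gamma+\frac1{\sqrt{\gamma N}}\Big)=O(\tau).$$

*Step 6: isotonic regression.* This step is Marshall's lemma. Let $d=\|\hat r-v\|_*$ and $I_f(q)=-\int_q^1f$. For the isotonic regression $f$ of $\hat r$, the function $I_f$ is the greatest convex minorant of $I_{\hat r}$. Since $I_v-d$ is a convex minorant of $I_{\hat r}$,
$$I_v-d\le I_f\le I_{\hat r}\le I_v+d .$$
Thus $\|f-v\|_*\le d$. The set where $f>1$ is an interval ending at $1$, and $v\le1$, so $\int(f-1)_+\le d$. Therefore $\|\hat v-v\|_*\le2d$. ∎

## 4. Inference methodology and error bounds for symmetric GSP

We now take the model of Chawla et al. (2016) with GSP payments. Values are identically distributed, and the agents play a symmetric equilibrium whose bid distribution function $G$ is continuous. This covers every efficient symmetric equilibrium for a continuous value distribution. We assume only $w_1>w_n$.

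A mixture of two GSP auctions is the GSP auction with the mixed weights. The results therefore apply to A/B tests with any $\epsilon$, including $\epsilon=0$. Theorem 3.3 is not enough here, because the slope of the allocation rule can be exponentially small in $n$.

### 4.1 Inference equation

Let $\nu=n-2$ and $B_k(a,s)=\binom\nu{k-1}a^{k-1}s^{\nu-k+1}$. With sums over $k=1,\dots,n-1$, define
$$D(q)=\sum_kw_k'B_k(1-q,q),\qquad T(a,s)=\sum_kw_{k+1}B_k(a,s),\qquad\Lambda(s,q)=1+\frac{T(1-q,s)}{D(q)} .$$
Note that $D>0$ on $(0,1)$. For bids $z$ with $0<G(z)<1$, let
$$\xi(z)=\int_0^z\Lambda(G(t),G(z))\,dt.\tag{8}$$

**Lemma 4.1.** *Against opponents who bid according to a continuous $G$, we have $dp=\xi\,dx$. In equilibrium, $v(q)=\xi(b(q))$ for almost every $q$.*

*Proof.* Suppose the agent raises her bid past an opponent's bid $z$, while $k-1$ of the other $\nu$ opponents bid more than $z$. Let $z^-$ be the next bid below $z$, or zero if there is none. Her allocation rises by $w_k'$ and her payment by $w_k'z+w_{k+1}(z-z^-)$.

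This configuration has probability $B_k(1-G(z),G(z))$. For $t<z$, it occurs together with $z^-\le t$ with probability $B_k(1-G(z),G(t))$. Writing $z-z^-=\int_0^z\mathbf 1\{z^-\le t\}\,dt$ and summing over $k$ and over the opponent passed, we get $dx=(n-1)D(G)\,dG$ and $dp=\xi\,dx$.

At $G$-almost every $z$, the function $\xi$ is continuous and $dx$ has mass in every left and right neighborhood. An agent who optimally bids such a $z$ must have value $\xi(z)$. Apply Lemma 2.1. ∎

The denominator $D$ can be exponentially small, and the kernel $\Lambda$ exponentially large. The next lemma shows that $\log\Lambda$ is stable regardless of the weights.

**Lemma 4.2.** *For $0<q<1$ and $0\le s\le q$,*
$$0\le\partial_s\log\Lambda\le\frac\nu{1-q+s},\qquad|\partial_q\log\Lambda|\le\frac\nu{q(1-q)} .$$
*If $w_n=0$, then also $|\partial_q\log\Lambda|\le\nu^2/(1-q)$.*

*Proof.* Put $a=1-q$. Shifting the index in $\partial_sT$ by the identity $(\nu-l+1)\binom\nu{l-1}=l\binom\nu l$ gives
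$$a(\partial_sT-\partial_aT)=\sum_k(k-1)w_k'B_k(a,s)\le\nu D(q),$$
where the inequality uses $s\le q$. Since $T$ is homogeneous of degree $\nu$, we also have $a\partial_aT+s\partial_sT=\nu T$. Adding the two relations yields $(a+s)\partial_sT\le\nu(T+D)$. This is the first claim.

Both $T$ and $D$ are nonnegative combinations of monomials. Their logarithmic derivatives in $q$ therefore lie in $[-\nu/a,0]$ and $[-\nu/a,\nu/q]$, respectively. It follows that
$$|\partial_q\log\Lambda|\le\Big(1-\frac1\Lambda\Big)\frac\nu{q(1-q)} .$$
If $w_n=0$, then $\Lambda(0,q)=1$. Integrating the first claim gives $\Lambda\le(1-q)^{-\nu}$, and so $1-1/\Lambda\le\nu q$. ∎

### 4.2 Error bound for the value distribution

**Definition 4.3.** Let $\hat G$ be the empirical distribution function of $N$ bids. Let $\hat\xi(z)$ be (8) with $\hat G$ in place of $G$, truncated at $1$. If $\hat G(z)\in\{0,1\}$, set $\hat\xi(z)=z$. Apply $\hat\xi$ to $N$ further bids, and let $\hat v$ be the empirical quantile function of the results.

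**Theorem 4.4.** *For all weights with $w_1>w_n$, every value distribution, and every symmetric equilibrium with continuous $G$,*
$$\mathbf E\|\hat v-v\|_1\le\frac{72\,n}{\sqrt N}.$$

*Proof.* Write $\hat G=\Gamma\circ G$, where $\Gamma$ is the empirical distribution function of $N$ uniform variables. For $c\in(0,\frac12]$ let
$$Z_c=\sup_s\frac{|\Gamma(s)-s|}{\max\{c,\min(s,1-s)\}} .$$
The process $(\Gamma(s)-s)/(1-s)$ is a martingale, and $(\Gamma(s)-s)/s$ is a reverse martingale. By Doob's inequality, the ranges $[0,c]$ and $[c,\frac12]$ contribute at most $8/(Nc)$ and $4/(Nc)$ to $\mathbf EZ_c^2$. The upper half is symmetric, so $\mathbf EZ_c^2\le24/(Nc)$.

Fix a bid $z>0$ with $q=G(z)\in(0,1)$ and $\xi(z)\le1$, as holds for almost every bid. Let $c=\min(q,1-q)$, and suppose first that $Z_c\le\frac14$. For $s\le q$,
$$|\Gamma(q)-q|\le cZ_c,\qquad|\Gamma(s)-s|\le(1-q+s)Z_c .$$
Every point $(s',q')$ on the segment from $(s,q)$ to $(\Gamma(s),\Gamma(q))$ then satisfies
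$$s'\le q',\qquad1-q'+s'\ge\frac{1-q+s}2,\qquad\frac1{q'(1-q')}\le\frac8{3c}.$$
By Lemma 4.2, $\log\Lambda$ changes by at most $(2+\frac83)\nu Z_c\le5nZ_c$ along this segment.

The integrand of (8) is positive, so the logarithm of the integral also changes by at most $5nZ_c$. Truncation at $1$ can only reduce this change. Two numbers in $(0,1]$ differ by no more than their logarithms do, so
$$|\hat\xi(z)-\xi(z)|\le5nZ_c .$$
This inequality is trivial when $Z_c>\frac14$. Hence $\mathbf E|\hat\xi(z)-\xi(z)|\le25n/\sqrt{Nc}$.

For a fresh bid, $q$ is uniform, and $\int_0^1\min(q,1-q)^{-1/2}dq=2\sqrt2$. The estimated values of the second batch thus differ from its true values by at most $71n/\sqrt N$ on average. Sorting does not increase this distance. The empirical distribution of the true values adds an error of at most $1/(2\sqrt N)$. ∎

## 5. Applications to A/B testing

We return to arbitrary independent values and an arbitrary monotone incumbent A.

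### 5.1 Universal B test

**Definition 5.1.** The *own-price test* B chooses an agent $i$ uniformly at random and draws an independent price $t$ from her bid distribution. She is served at price $t$ if $b_i>t$, and with probability $\frac12$ if $b_i=t$. Nobody else is served.

As in Hartline and Taggart (2019), each agent stands for a large population. The price is the bid of another member of her population in another auction, and she takes its distribution as given.

We say that A is *jittered* if it is run on the bids $(1-\sigma)b_i+\sigma\zeta_i$, where the $\zeta_i$ are independent and uniform on $[0,1]$. The noise serves only to break ties. Any $\sigma>0$ will do, and none of our error bounds depends on it. The interim rules of a jittered mechanism are moving averages of $[0,1]$-valued functions, so they are $(1/\sigma)$-Lipschitz.

**Lemma 5.2.** *Let $C=(1-\epsilon)A+\epsilon B$, with A monotone and B the own-price test.*

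*(a) Suppose each agent's interim rules in A are continuous at the atoms of her bid distribution. This holds if A is jittered or if bids have no atoms. Then every agent is $\frac\epsilon{2n}$-covered in C.*

*(b) If A is jittered, C has a $\delta$-equilibrium for every $\delta>0$ and all value distributions.*

*Proof.* (a) The test contributes $\frac\epsilon n(\Pr[b<z]+\frac12\Pr[b=z])$ to $x(z)$, and the contribution of A is nondecreasing. This gives (C1).

For (C2), let $z$ be an atom and move the bid from $z$ slightly toward $v$. In the limit, the utility from A is unchanged, while the utility from B rises by $\frac\epsilon{2n}\Pr[b=z]\,|v-z|$.

(b) Restrict bids to a grid of mesh $\eta$ that contains $0$ and $1$. Payoffs are then continuous in the profile of bid distributions. The profiles induced by best responses form a nonempty convex set, and this correspondence has a closed graph. Kakutani's theorem gives an equilibrium on the grid.

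Round any off-grid deviation $z$ up if $v\ge z$, and down otherwise. This loses at most $2\eta/\sigma$ in A. In B it changes the outcome only at one adjacent grid price, and loses at most $\eta$. Take $\eta$ small. ∎

### 5.2 Estimating revenues and equilibria of novel mechanisms

A single-parameter environment is a compact set $\mathcal X\subseteq[0,1]^n$ of feasible allocations. Its optimal welfare is $\mathrm{Wel}(\mathbf v)=\max_{\mathbf x\in\mathcal X}\sum_iv_ix_i$.

**Lemma 5.3.** *Replace the value functions $v_i$ by $\hat v_i$, and let $d=\sum_i\|\hat v_i-v_i\|_*$.*

*(a) In every single-parameter environment, expected optimal welfare changes by at most $d$, and expected VCG revenue by at most $2nd$.*

*(b) In every position environment, expected VCG revenue changes by at most $2Wd$.*

*(c) For every monotone mechanism and every $\eta\ge0$, each $\eta$-equilibrium for either profile of value functions has the same bid distributions, and hence the same revenue, as some $(\eta+2d)$-equilibrium for the other.*

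*Proof.* (a) In each coordinate, $\mathrm{Wel}$ is convex, nondecreasing, and 1-Lipschitz. Replace one distribution at a time and apply Lemma 2.2(a), using independence. VCG revenue is $\sum_i\mathrm{Wel}(0,\mathbf v_{-i})-(n-1)\mathrm{Wel}(\mathbf v)$.

(b) The revenue is $\sum_{k<n}kw_k'\,v_{(k+1)}$, where $v_{(k+1)}$ is the $(k+1)$st highest value. This value is the optimal welfare with $k+1$ units minus the optimal welfare with $k$ units. Apply (a).

(c) Keep all bid distributions fixed, so that each agent's $x$, $p$, and $U$ are fixed. Let an agent with quantile $q$ bid $b(q)$. Her regret is
$$\int_0^1\big[U(v(q))-v(q)\,x(b(q))+p(b(q))\big]\,dq .$$
For the original values this is at most $\eta$, by Lemma 2.1. Changing her value function moves each of the first two terms by at most $d$, by Lemma 2.2. ∎

Theorem 3.3 and Lemma 5.2(a) now give our main result.

**Theorem 5.4.** *Let A be any jittered monotone mechanism, let B be the own-price test, and let the values be independent with arbitrary distributions on $[0,1]$. From $2N$ auctions in any $\delta$-equilibrium of $C=(1-\epsilon)A+\epsilon B$, the estimator of Definition 3.2 satisfies all the conclusions of Lemma 5.3 simultaneously, with*
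$$\mathbf E[d]=O\Big(n^{3/2}\sqrt{\frac{\delta+1/N}\epsilon}\Big).$$
*Jitter is unnecessary whenever the continuity hypothesis of Lemma 5.2(a) holds without it.*

Combining Theorem 4.4 with Lemma 5.3(b) answers the question of Chawla et al. (2016) in their own model.

**Corollary 5.5.** *In the setting of Section 4, $2N$ bids from GSP estimate the per-agent revenue of every position auction of total weight $W$ with mean absolute error at most $144\,Wn/\sqrt N$.*

### 5.3 Learning the optimal auction

Fix a target position environment, and let OPT be its optimal revenue (Myerson 1981). The following theorem is proved in the appendix.

**Theorem 5.6.** *For $N\ge2$, with probability at least $1-1/N$, one can compute a dominant-strategy truthful auction with expected revenue at least:*

*(a) $\mathrm{OPT}-O\big(n\,(\log(nN)/(\gamma N))^{1/3}\big)$, from $2N$ auctions in any exact equilibrium of a monotone mechanism in which all agents are $\gamma$-covered;*

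*(b) $\mathrm{OPT}-O\big(n^3\sqrt{\log N/N}\big)$, from $N$ bids in the setting of Section 4, if the observed GSP auction has $w_n=0$.*

For the own-price test, part (a) applies with $\gamma=\epsilon/(2n)$.

## 6. Lower bounds

All three results below are proved in the appendix. The first shows that Theorem 4.4 is sharp.

**Theorem 6.1.** *For symmetric GSP with weights $(1,\frac12,\dots,\frac12)$, every estimator that uses $2N$ bids has worst-case error $\mathbf E\|\hat v-v\|_1=\Omega(\min\{1,n/\sqrt N\})$.*

The second shows that the dependence on $\gamma$ and $N$ in Theorems 3.3 and 5.6(a) is optimal, up to the logarithm.

**Theorem 6.2.** *Let A be GSP with three agents and weights $(1,\frac12,0)$, let B be the own-price test, and let $0<\epsilon\le\frac14$. Given $N$ auctions, in the worst case over exact equilibria in which all agents are $\frac\epsilon6$-covered:*

*(a) every estimator of the single-item second-price revenue has mean absolute error $\Omega(\min\{1,(\epsilon N)^{-1/2}\})$;*

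*(b) every learner of a truthful three-unit auction loses $\Omega(\min\{1,(\epsilon N)^{-1/3}\})$ in expected revenue.*

*With $\epsilon=0$, the worst-case error in (a) over all exact equilibria is $\Omega(1)$ for every $N$.*

Asymmetric markets therefore require an experiment. The last result concerns every possible experiment. When $\delta\ge1/N$, it shows that no treatment improves on Theorem 5.4 except in the dependence on $n$.

**Theorem 6.3.** *Let A be GSP with reserve price $\frac12$, and let B be any mechanism, monotone or not. Suppose $(1-\epsilon)A+\epsilon B$ has a $\frac\delta4$-equilibrium when all values are uniform on $[\frac18,\frac14]$. Then, for every sample size, every estimator of the second-price revenue has mean absolute error $\Omega(\min\{1,\sqrt{\delta/\epsilon}\})$ in some $\delta$-equilibrium.*

## References

Athey, S. and Nekipelov, D. 2011. A structural model of sponsored search advertising auctions. Working paper.

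Chawla, S., Hartline, J., and Nekipelov, D. 2014. Mechanism design for data science. *ACM EC*.

Chawla, S., Hartline, J., and Nekipelov, D. 2016. A/B testing of auctions. *ACM EC*. arXiv:1606.00908.

Chawla, S., Hartline, J., Nekipelov, D., and Shah, A. 2017. Mechanism redesign. arXiv:1708.04699 (revised version).

Cherapanamjeri, Y., Daskalakis, C., Ilyas, A., and Zampetakis, M. 2022. Estimation of standard auction models. arXiv:2205.02060.

Devanur, N., Huang, Z., and Psomas, A. 2016. The sample complexity of auctions with side information. *ACM STOC*. Corrected version: arXiv:1511.02296v5.

Dhangwatnotai, P., Roughgarden, T., and Yan, Q. 2010. Revenue maximization with a single sample. *ACM EC*.

Enache, A. and Florens, J.-P. 2019. Identification and estimation in a third-price auction model. TSE Working Paper 989.

Fu, H. and Lin, T. 2020. Learning utilities and equilibria in non-truthful auctions. *NeurIPS*.

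Gomes, R. and Sweeney, K. 2009. Bayes-Nash equilibria of the generalized second price auction. *ACM EC*.

Guerre, E., Perrigne, I., and Vuong, Q. 2000. Optimal nonparametric estimation of first-price auctions. *Econometrica* 68, 525–574.

Hartline, J. and Taggart, S. 2019. Sample complexity for non-truthful mechanisms. *ACM EC*. arXiv:1608.01875.

Kim, D. and Pal, P. 2023. Nonparametric estimation of sponsored search auctions and impacts of ad quality on search revenue. CESifo Working Paper 10312.

Larsen, B. and Zhang, A. L. 2018. A mechanism design approach to identification and estimation. NBER Working Paper 24837.

Luo, Y. and Wan, Y. 2018. Integrated-quantile-based estimation for first-price auction models. *Journal of Business & Economic Statistics* 36.

Mohri, M. and Muñoz Medina, A. 2015. Non-parametric revenue optimization for generalized second price auctions. arXiv:1506.02719.

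Myerson, R. 1981. Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Nekipelov, D., Syrgkanis, V., and Tardos, É. 2015. Econometrics for learning agents. *ACM EC*.

Pinkse, J. and Schurter, K. 2019. Estimation of auction models with shape restrictions. arXiv:1912.07466.

Shakhgildyan, K. 2025. Nonparametric identification and estimation of the generalized second-price auction. *Games and Economic Behavior*, 480–500.

Varian, H. 2007. Position auctions. *International Journal of Industrial Organization* 25, 1163–1178.

## Appendix A. Missing proofs

### A.1 Proof of Theorem 5.6

We use *strong revenue monotonicity* (Devanur et al. 2016). In a matroid environment, suppose one product distribution stochastically dominates another in every coordinate. Then Myerson's auction for the dominated distribution earns at least as much on the dominating distribution as on its own.

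The same holds in position environments, where Myerson's auction is the $w'_k$-weighted sum of the optimal $k$-unit auctions.

**Lemma A.1.** *Let $0\le h\le\eta$. Suppose value functions $\check v_i\le v_i$ satisfy*
$$(1-q-h)\,\check v_i(q+h)\ge(1-q)\,v_i(q)-\eta\qquad\text{for }0\le q<1-h .$$
*Then Myerson's auction for the $\check v_i$ earns at least $\mathrm{OPT}-n\eta$ on the true values.*

*Proof.* Let $y_i$ be the interim allocation rules, in quantile space, of the optimal auction for the true values. By the payment identity, $\mathrm{OPT}\le\sum_i\int(1-q)v_i(q)\,dy_i(q)$, where $dy_i$ includes an atom $y_i(0)$ at zero.

For agents with value functions $\check v_i$, run the same allocation rule on the quantiles $q_i-h$ modulo $1$. Withhold service from agents with $q_i<h$. This is feasible. Its interim rules are zero below $h$ and $y_i(q-h)$ above, so they are monotone. It can therefore be implemented with revenue
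$$\sum_i\int_{[0,1-h)}(1-q-h)\,\check v_i(q+h)\,dy_i(q)\ge\mathrm{OPT}-n\eta .$$
Here we used that each $dy_i$ has mass at most one, and that $(1-q)v_i(q)\le\eta$ for $q\ge1-h$. Strong revenue monotonicity completes the proof. ∎

*Proof of (a).* Use Definition 3.2 with $J=\lceil(\gamma N/\log(nN))^{1/3}\rceil$. We may assume that $J$ exceeds a large constant, since otherwise the claim is trivial. We use the notation of Theorem 3.3, where now $e_j=0$ almost surely.

With probability at least $1-1/N$, the following hold for all agents.

- Every $j<J$ is good, and $|q_j-j/J|\le2/J$ for all $j$. This follows from DKW at accuracy $1/(4J)$, since $N/J^2\ge J\log(nN)/8$.
- All $|L_j|$ and $|H_j|$ are $O(1/J)$. This follows from Bernstein's inequality, since their summands have range and variance $O(J/\gamma)$, and $J\log(nN)/(\gamma N)\le8/J^2$.

Put $r_J=1$. By (4), the $r_j$ are nondecreasing, and $v(q_j)\le r_j\le v(q_{j+1})$ for $j<J$. By (5), $\max_j|\hat r_j-r_j|=O(1/J)$. Isotonic regression and truncation do not increase the uniform distance to a nondecreasing sequence in $[0,1]$.

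Extend $v$ by $0$ to the left of $[0,1)$ and by $1$ to the right. For some $\alpha=O(1/J)$ we then have
$$v(q-\alpha)-\alpha\le\hat v(q)\le v(q+\alpha)+\alpha .$$
Set $\check v(q)=(\hat v(q-\alpha)-\alpha)_+$ for $q\ge\alpha$, and $\check v(q)=0$ otherwise. Lemma A.1 applies with $h=2\alpha$ and $\eta=4\alpha$. ∎

*Proof of (b).* Let $\alpha=\sqrt{\log N/N}\ge1/N$. By DKW, $\|\hat G-G\|_\infty\le\alpha$ with probability at least $1-2/N^2$. Assume this event.

Consider a sampled bid $z$ with $\hat G(z)\le1-2\alpha$. Repeat the segment argument of Theorem 4.4, now with the bound of Lemma 4.2 for $w_n=0$. Along the segment, $1-q'\ge(1-\hat G(z))/2$, so
$$|\hat\xi(z)-v(G(z))|\le\beta(z):=\frac{2n^2\alpha}{1-\hat G(z)} .$$
Let $\check v(q)$ be the maximum of $(\hat\xi(z)-\beta(z))_+$ over sampled bids with $\hat G(z)\le q-2\alpha$, or zero if there are none. This function is nondecreasing and at most $v$.

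Take $h=4\alpha$ and $q<1-h$. The largest sampled bid with $\hat G(z)\le q+2\alpha$ has $G(z)\ge q$. Therefore $\check v(q+h)\ge v(q)-4n^2\alpha/(1-q-h)$. Lemma A.1 applies with $\eta=h+4n^2\alpha$. ∎

### A.2 Proofs of the lower bounds

We use Le Cam's two-point method. Suppose the data under two instances have Kullback–Leibler (KL) divergence at most $1$, and the two losses of any decision sum to at least $g$. Then every procedure has expected loss $\Omega(g)$ on one of the instances.

To construct equilibria, note that if $dp=\xi\,dx$ with $\xi$ nondecreasing, then bidding $z$ is optimal for the value $\xi(z)$.

*Proof of Theorem 6.1.* For these weights, $\Lambda(s,q)=1+(1-q+s)^\nu/q^\nu$. For $\theta\ge0$, take $b(q)=q^\beta/2$ with $\beta=(n-1)(1+\theta)$. Equation (8) gives $\xi(b(q))=v_\theta(q)$, where
$$v_\theta(q)=\frac{q^\beta}2+\frac\beta2\,q^{(n-1)\theta}\int_0^q(1-t)^\nu(1-t/q)^{\beta-1}\,dt .$$
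This function is increasing and at most $1$. The bids thus form an equilibrium for the value function $v_\theta$.

Termwise comparison gives $v_\theta(q)\le(1+\theta)q^{(n-1)\theta}v_0(q)$. For $q\le\frac1{10}$ this is at most $e^{-(n-1)\theta}v_0(q)$. The inequality $(1-t)^\nu\ge1-\nu t$ gives $v_0(q)\ge q(1-q)/2$. Hence $\|v_\theta-v_0\|_1=\Omega(n\theta)$ for $\theta\le1/n$.

The variable $-\log(2b)$ is exponential with mean $\beta$. The KL divergence per bid is therefore $\theta-\log(1+\theta)\le\theta^2/2$. Take $\theta=\min\{1/n,1/\sqrt N\}$. ∎

*Proof of Theorem 6.2.* Let $G_i$ be agent $i$'s bid distribution function, and let $I_i(z)=\int_0^zG_i$. When agent $i$ passes agent $j$ at bid $z$ in A, her allocation rises by $\frac12$ and her payment by $\frac12(z+(z-b_k)_+)$, where $k$ is the third agent.

Put $\lambda=\frac{2\epsilon}{3(1-\epsilon)}\le\epsilon$. Where the bids have densities $g_i$, her marginal cost $dp/dx$ in C is
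$$\xi_i(z)=z+\frac{g_jI_k+g_kI_j}{g_j+g_k+\lambda g_i}.\tag{9}$$

*The instances.* Fix $\theta,h\in[0,1]$ and a window $[\frac14,\frac14+\ell]$ with $\ell\le\frac1{16}$. Let $\kappa=1+\theta$ on the lowest $h$ fraction of the window, and $\kappa=1$ on the rest. On the window, take
$$(g_1,g_2,g_3)=(1,\lambda,\lambda\kappa)/\ell .$$
With their remaining probability, agent 2 bids $1$ and agent 3 bids $0$. An agent's value is $\xi_i(b_i)$ if her bid is in the window, and equals her bid otherwise. By (9),
$$\xi_1=z+\frac{I_3+\kappa I_2}{2+\kappa},\qquad\xi_2=z+\frac{I_3+\lambda\kappa I_1}{1+\lambda\kappa+\lambda^2},\qquad\xi_3=z+\frac{I_2+\lambda I_1}{1+\lambda+\lambda^2\kappa}.$$
On the window, $I_1,I_2\le\ell$ and $I_3\ge\frac18$. Each expression is thus nonincreasing in $\kappa$, and increasing in $z$ for fixed $\kappa$. So each $\xi_i$ is increasing on the window, with values in $[z,2z]\subseteq[0,1]$.

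Outside the window, allocations change only at the bids $0$ and $1$. The marginal cost at $0$ is zero. The marginal cost at $1$ is at least one, with equality for agent 2. The profile is therefore an exact equilibrium. No two agents share an atom, so Lemma 5.2(a) gives the coverage.

*Comparison with $\theta=0$.* Only $G_3$ depends on $\theta$. Its $\chi^2$ divergence from the case $\theta=0$ is
$$\lambda h\theta^2+\frac{(\lambda h\theta)^2}{1-\lambda}\le2\epsilon h\theta^2 .$$
Each record contains at most two draws from $G_3$, so the data have KL divergence at most $4\epsilon Nh\theta^2$.

We take $\ell$ arbitrarily small and omit terms of order $\ell$. Agent 1 always has the middle value. For $\theta=0$ her value is $V=\frac14+\frac{1-\lambda}{12}$. For $\theta>0$ it is $V-g$ with probability $h$, and lies in $[V-g,V]$ otherwise, where
$$g=\frac{(1-\lambda)\theta}{12(3+\theta)}+\frac{\lambda\theta h}{4(3+\theta)}\in\Big[\frac\theta{64},\frac\theta{20}\Big].$$

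*Part (a).* Take $h=1$ and $\theta=\min\{1,(4\epsilon N)^{-1/2}\}$. The second-price revenues of the two instances differ by $g$.

*Part (b).* Take $h=\theta=\min\{1,(4\epsilon N)^{-1/3}\}$. With three units, the optimal revenue is the sum of the three monopoly revenues. Given the other values, a truthful auction earns no more from an agent than some random posted price does. It therefore suffices to bound the loss on agent 1 when the other two values are $1$ and $0$. This event has probability at least $\frac38$ in both instances.

A price of at most $V-g/2$ loses at least $g/2$ in the unperturbed instance. A higher price earns at most $(1-\theta)V$ in the perturbed instance, where the price $V-g$ always sells. It thus loses at least $\theta V-g\ge\theta/5$.

*No experiment.* For $\epsilon=0$, use (9) with $\lambda=0$, and take the densities $(1,\mu,\mu\kappa)/\ell$ with constant $\kappa\in\{1,2\}$. These are equilibria by the same argument. As $\mu,\ell\to0$, agent 1's value tends to $\frac14+\frac1{4(1+\kappa)}$. The revenue gap tends to $\frac1{24}$, while the divergence of the data tends to zero. ∎

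*Proof of Theorem 6.3.* Fix an agent in the given equilibrium. In A, every unit of allocation costs at least $\frac12$, and a zero bid pays nothing. Hence $U(\frac12)\le\epsilon/2$ and $U(0)\ge-\epsilon$. Since $U$ is convex and nondecreasing, its slope on $[0,\frac38]$ is at most $12\epsilon$.

Raise all values by $t\le\frac18$ and keep the bids. By linearity, $u(v+t,b)\ge2u(v,b)-U(v-t)$. The new regret is therefore at most
$$\frac\delta2+\mathbf E\big[U(v+t)-2U(v)+U(v-t)\big]=\frac\delta2+\mathbf E\int(t-|y-v|)_+\,dU'(y)\le\frac\delta2+96\,\epsilon t^2,$$
because $v$ has density at most $8$.

Take $t=\min\{\frac18,\sqrt{\delta/(192\epsilon)}\}$. Both instances are then $\delta$-equilibria with identically distributed data, and their second-price revenues differ by $t$. ∎
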